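\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qn}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Mazur corks are not enough for closed 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed orientable 4-manifolds which differ by a cork twist but are not connected by any finite sequence of twists along Mazur corks. This remains true if we also allow all corks with Seifert fibered boundary and all corks that become trivial after one stabilization. The proof uses the reflection group trick to carry Kang's involutive Heegaard Floer obstruction over to closed manifolds.
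\end{abstract}
\maketitle

\section{Introduction}

By the cork theorem \cite{CFHS,Mat}, any two homeomorphic closed simply-connected smooth 4-manifolds differ by a \emph{cork twist}: one cuts out a compact contractible submanifold and reglues it by a diffeomorphism of its boundary. This operation preserves the homeomorphism type of any 4-manifold, whatever its fundamental group \cite{Fre}. The theorem says little about which corks are needed, while the corks that appear in explicit constructions tend to be very simple. Most of them arise from a link $L_1\cup L_2\subset S^3$ of two unknots with linking number $\pm1$. Such a link describes two contractible manifolds with the same boundary:
\begin{itemize}
\item the manifold $C$, in which $L_1$ is dotted and $L_2$ is $0$-framed;
\item the manifold $C'$, in which $L_2$ is dotted and $L_1$ is $0$-framed.
\end{itemize}
We call the replacement of an embedded copy of $C$ by $C'$ a \emph{Mazur twist}. Twists along the Akbulut cork \cite{Akb}, and along the corks $W_n$ of Akbulut and Yasui \cite{AY}, are of this form.

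How much can such twists achieve? Yasui \cite{Yas} showed that regluing one fixed submanifold of bounded complexity cannot produce all smooth structures on all closed 4-manifolds. Ladu \cite{Lad} found closed exotic pairs which are not related by a single twist along any of the corks $W_n$. Neither result limits what can be done by twisting repeatedly, in new places each time. This leaves the iterated form of the universal cork problem:
\begin{quote}
Is every cork twist of a closed orientable 4-manifold a composition of Mazur twists?
\end{quote}
To our knowledge this was open for every fundamental group, even with only the Akbulut cork allowed.

For manifolds with boundary the answer is negative, by a theorem of Kang \cite{Kang}. A composition of Mazur twists is undone by a single connected sum with $S^2\times S^2$, and Kang constructed a cork twist which is not; see \cite{GK,HKM} for further examples, all with boundary. That argument is unavailable for closed manifolds, because no closed orientable exotic pair is known to survive one stabilization. We show that the answer is nevertheless negative in the closed case, and for a much larger class of operations.

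Call an h-cobordism between closed 4-manifolds \emph{elementary} if it is built from one 2-handle and one 3-handle. Its middle level contains the belt sphere $B$ of the 2-handle and the attaching sphere $A$ of the 3-handle. Call the h-cobordism \emph{local} if every loop in $A\cup B$ is null-homotopic in the middle level. For simply-connected manifolds locality is automatic, and whether elementary h-cobordisms suffice is Problem 14 of Stern \cite{Ste}.

\begin{thm}\label{thm:main}
For every $n$ there are closed orientable smooth 4-manifolds $X_1,\dots,X_n$, any two of which differ by a cork twist, with the following property. If $i\neq j$, then no finite sequence of the operations below turns $X_i$ into a manifold diffeomorphic to $X_j$.
\begin{enumerate}
\item[(i)] Pass to the other end of a local elementary h-cobordism.
\item[(ii)] Replace a compact contractible submanifold with Seifert fibered boundary by another contractible manifold with the same boundary.
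\end{enumerate}
\end{thm}

A cork $(C,f)$ \emph{becomes trivial after one stabilization} if $f$ extends to a diffeomorphism of $C\sharp(S^2\times S^2)$. Twists along such corks, and all Mazur twists, are instances of (i). We therefore obtain the following.

\begin{cor}\label{cor:main}
There is a cork twist of a closed orientable 4-manifold whose result cannot be reached by any finite combination of Mazur twists, twists along corks with Seifert fibered boundary, and twists along corks that become trivial after one stabilization.
\end{cor}

The main idea comes from \cite{Kang}. In involutive Heegaard Floer homology, $S^2\times S^2$ acts as multiplication by $Q$. One stabilization therefore forgets the relative invariant of a homology ball only modulo $\im(1+\iota)$. We exploit the fact that $\im(1+\iota)$ is a subgroup, so that this obstruction does not care how many times an operation is repeated. It thus survives the passage to an infinite cover, where each operation is repeated infinitely often.

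To obtain covers in which the obstruction can be seen, we use the reflection group trick \cite{Dav}. Its use for exotic 4-manifolds, including the device of capping off all chambers but one, is due to Davis, Hayden, Huang, Ruberman and Sunukjian \cite{DHHRS}; see also \cite{Bay,KLMM}. They distinguish covers by the genera of surfaces. We ask instead which homology classes can be represented by 3-spheres. Closed 4-manifolds that split along a 3-sphere topologically but not smoothly were first found in \cite{KLT}. The point here is that the failure to split persists under (i) and (ii).

Our examples have infinite fundamental group, and we leave two questions open.

\begin{qn}
Does Theorem \ref{thm:main} hold with simply-connected manifolds $X_i$?
\end{qn}

\begin{qn}\label{qn:local}
Can the word ``local'' be dropped from Theorem \ref{thm:main}?
\end{qn}

In particular, we do not claim that the manifolds $X_i\sharp(S^2\times S^2)$ are distinct. Remark \ref{rem:limit} explains why an argument with covers should not be expected to decide this.

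\subsection*{Organization} Section \ref{sec:prelim} collects the results from Heegaard Floer theory that we need. The manifolds $X_i$ are constructed in Section \ref{sec:ansatz}. Section \ref{sec:obstruction} develops an obstruction to splitting along a 3-sphere, and Section \ref{sec:proof} applies it to prove Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Floer-theoretic preliminaries}\label{sec:prelim}

Manifolds are smooth and oriented. Ordinary homology has integer coefficients unless indicated, and Floer homology has coefficients in $\F$. Every 4-manifold to which we apply Floer theory is spin and has torsion-free $H_1$. It thus has a unique self-conjugate $\mathrm{Spin}^c$ structure, which we use throughout and omit from the notation.

\subsection{Cobordism maps}
We normalize gradings so that $1\in HF^-(S^3)=\F[U]$ has degree $0$. A connected cobordism $W$ from $Y_1$ to $Y_2$ induces a map $F_W:HF^-(Y_1)\to HF^-(Y_2)$ of degree $-(2\chi(W)+3\sigma(W))/4$ \cite{OS06}. On homology this map does not depend on the path joining the basepoints \cite{Zem}. If $Z$ has connected boundary, we regard $Z$ minus a ball as a cobordism from $S^3$ and put
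\[
c_Z=F_{Z\smallsetminus B^4}(1)\in HF^-(\partial Z).
\]
We use the following facts from \cite{OS03,OS06}.
\begin{enumerate}
\item[(F1)] Let $W=W_1\cup_N W_2$ with $N$ connected and $H^1(W_1)\to H^1(N)$ surjective. Then $F_W=F_{W_2}\circ F_{W_1}$.
\item[(F2)] If $b_2^+(Z)>0$, then $c_Z$ is $U$-torsion. If $Z$ is a homology ball, then $c_Z$ has degree $0$ and is not $U$-torsion.
\item[(F3)] If $H=\natural^r(S^1\times B^3)$, then $HF^-(\partial H)$ is free over $\F[U]$. Its part of degree $r/2$ is one-dimensional, generated by $c_H$.
\end{enumerate}
By (F2), a punctured homology 4-sphere $\Sigma$ has invariant $1\in\F[U]$. Hence $c_{Z\sharp\Sigma}=c_Z$ by (F1).

\subsection{The involutive theory}
Involutive Heegaard Floer homology \cite{HM} is the homology of the mapping cone of $Q(1+\iota)$ on $CF^-(Y)$. It is a module over $\F[U,Q]/(Q^2)$ and fits into an exact sequence
\[
HF^-(Y)\xrightarrow{1+\iota}HF^-(Y)\xrightarrow{\ q\ }HFI^-(Y)\xrightarrow{\ p\ }HF^-(Y)\xrightarrow{1+\iota}HF^-(Y).
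\]
Here $q$ is multiplication by $Q$ and has degree $-1$, while $p$ is reduction modulo $Q$ and has degree $0$. We need two results of Hendricks, Hom, Stoffregen and Zemke \cite{HHSZ}.
\begin{enumerate}
\item[(I1)] A cobordism $W$ with a framed path between the basepoints induces a map $F^I_W$ on $HFI^-$, depending only on these data. It satisfies $pF^I_W=F_Wp$ and $F^I_Wq=qF_W$. In the situation of (F1), with a path crossing $N$ once, $F^I_W=F^I_{W_2}\circ F^I_{W_1}$.
\item[(I2)] For any framed path, the twice-punctured $S^2\times S^2$ induces multiplication by $Q$ on $HFI^-(S^3)=\F[U,Q]/(Q^2)$ \cite[Theorem 13.1]{HHSZ}.
\end{enumerate}
Given a ball in $Z$ and a framed path from it to $\partial Z$, put $c^I_Z=F^I_{Z\smallsetminus B^4}(1)$. Then $p(c^I_Z)=c_Z$, so $c_Z$ is $\iota$-invariant. For a homology ball $Z$ we define
\[
\kappa(Z)=q(c_Z)\in HFI^-(\partial Z).
\]
If $Z$ and $Z'$ have the same boundary, then $\kappa(Z)=\kappa(Z')$ exactly when $c_Z+c_{Z'}\in\im(1+\iota)$.

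\subsection{Two computations}
For a slice disk $D\subset B^4$ of a knot $J$, let $B^4_{+1}(D)$ be the $(+1)$-surgery along $D$. This is a contractible manifold with boundary $S^3_{+1}(J)$ \cite[Section 3]{Kang}.

\begin{thm}[Kang]\label{thm:kang}
There is a knot $J$ with slice disks $D_1,D_2$ such that the manifolds $W_i=B^4_{+1}(D_i)$ satisfy $\kappa(W_1)\neq\kappa(W_2)$.
\end{thm}

Explicitly, $J=2K_0\sharp-2K_0$, where $K_0$ is the $(3,-1)$-cable of $2T_{4,5}\sharp-T_{4,9}$. The disks are deform-spun using the identity and the swap of the two summands of $2K_0$. The statement $c_{W_1}+c_{W_2}\notin\im(1+\iota)$ is established in the proofs of \cite[Propositions 4.4 and 4.6]{Kang}, whose hypothesis on $K_0$ is \cite[Lemma 5.1]{Kang}.

This cannot happen when the boundary is Seifert fibered.

\begin{lem}\label{lem:seifert}
If $K$ and $K'$ are homology balls with the same Seifert fibered boundary $N$, then $\kappa(K)=\kappa(K')$.
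\end{lem}

\begin{proof}
One of $\pm N$ bounds a negative definite star-shaped plumbing. Suppose first that $N$ does. By \cite[Section 2 and Theorem 3.1]{DM}, $HF^-(N)$ is supported in even degrees and has as a basis the vertices of a graded root. The action of $U$ moves each vertex one step down. The involution $\iota$ permutes the vertices and fixes at most one in each degree.

A homogeneous class is therefore non-torsion exactly when it is a sum of an odd number of vertices. By (F2), $c_K+c_{K'}$ is a sum of an even number of vertices. Being $\iota$-invariant, it cannot involve the fixed vertex. So it is a sum of classes $v+\iota v$.

Now suppose that $-N$ bounds the plumbing. By duality, the $U$-torsion of $HF^-(N)$ lies in odd degrees. There is then only one non-torsion class of degree $0$, and $c_K=c_{K'}$.
\end{proof}

\section{An ansatz for the closed examples}\label{sec:ansatz}

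Fix $J$, $D_i$ and $W_i$ as in Theorem \ref{thm:kang}, and write $M=S^3_0(J)$ and $Y=S^3_{+1}(J)$. The exterior $E_i$ of $D_i$ has boundary $M$.

\subsection{A cobordism that splits topologically}
Let $V$ be the cobordism from $M$ to $Y$ given by a $(-1)$-framed 2-handle along a meridian $\mu$ of $J$. In the surgery that defines $W_i$, the material added to $E_i$ is a 4-ball attached along a neighborhood of $\mu$. It is this same 2-handle, so
\[
W_i=E_i\cup_M V\qquad(i=1,2).
\]
The curve $\mu$ normally generates $\pi_1(M)$ and generates $H_1(M)\cong\Z$. Hence $V$ is simply-connected, and $M\hookrightarrow V$ induces isomorphisms on $H_2\cong\Z$ and $H_3\cong\Z$. In particular, $V$ has zero intersection form and is spin.

We compare $V$ with the cobordism
\[
V^0=(V\cup_Y-W_1)\,\sharp\,W_1,
\]
where the connected sum is performed inside $-W_1$. It also runs from $M$ to $Y$. It is simply-connected, and $M\hookrightarrow V^0$ again induces isomorphisms on $H_2$ and $H_3$. The group $H_3(V^0)$ is generated by the connected sum 3-sphere.

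\begin{lem}\label{lem:homeo}
The manifolds $V$ and $V^0$ are homeomorphic rel boundary. Moreover, they differ by a cork twist.
\end{lem}

\begin{proof}
We use the following theorem of Boyer \cite[Theorem 0.7 and Proposition 0.8]{Boy}. Let $Z$ and $Z'$ be compact simply-connected spin 4-manifolds with the same connected boundary, inducing the same spin structure on it. Suppose there is an isometry $H_2(Z)\to H_2(Z')$ which commutes with the maps from $H_2(\partial Z)$, and whose dual commutes with the maps to $H_1(\partial Z)$. Then $Z$ and $Z'$ are homeomorphic rel boundary.

Remove from each of $V$ and $V^0$ a neighborhood of an arc joining $M$ to $Y$. The results $Z$ and $Z'$ are simply-connected and have boundary $-M\sharp Y$. For both, the inclusion of the boundary is an isomorphism on $H_2$. This gives an isometry of the zero forms, and the condition on its dual follows from Poincar\'e duality. The induced spin structures agree, because $V^0$ contains $V$ as a neighborhood of $M$ and $Y$ has only one spin structure. Boyer's theorem applies, and we extend the homeomorphism by the identity over the neighborhoods of the arcs.

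The homeomorphism defines a smooth structure on $\partial(V\times I)$ with ends $V$ and $V^0$. The obstruction to extending it over $V\times I$ lies in $H^4(V\times I,\partial;\Z/2)\cong H_1(V;\Z/2)=0$ \cite{KS}. So $V$ and $V^0$ are smoothly h-cobordant rel boundary, and the cork theorem \cite{CFHS,Mat} gives the second claim.
\end{proof}

\subsection{Closing up by reflections}
We recall the reflection group trick, following \cite[Section 3]{DHHRS}. Choose a flag triangulation of $\partial V$, and let $G$ be the right-angled Coxeter group defined by its 1-skeleton. Gluing copies of $V$ along the dual 3-cells of the vertices gives a smooth 4-manifold $\widetilde X=(G\times V)/\!\sim$. The copies of $V$ are called \emph{chambers}, and each is oriented as $V$ or as $-V$. The commutator subgroup $\Gamma\subset G$ acts freely and preserves orientation. The quotient $X=\widetilde X/\Gamma$ is a closed oriented 4-manifold made of $m=[G:\Gamma]$ chambers. By subdividing the triangulation we can make $m$ as large as we like.

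For a set $\mathcal F$ of chambers of $X$, let $X_{\mathcal F}$ be obtained by replacing the interior of each chamber in $\mathcal F$ by that of $\pm V^0$. Let $\widetilde X_{\mathcal F}$ be the corresponding $\Gamma$-cover. By Lemma \ref{lem:homeo}, any two of the manifolds $X_{\mathcal F}$ differ by twists along finitely many disjoint corks. Joining these corks by arcs, we see that they differ by a single cork twist.

Order the chambers of $\widetilde X_{\mathcal F}$ by word length. Each chamber after the first meets the union of the earlier ones in a PL 3-disk in the boundary (\cite[Remark 10.6]{Dav}, \cite[Lemma 3.1]{DHHRS}). This is a statement about $G$ and the dual cells, and it does not require $\partial V$ to be connected. Since smoothings of PL 4-manifolds are unique, it has the following consequences.
\begin{enumerate}
\item[(R1)] Every compact subset of $\widetilde X_{\mathcal F}$ lies in the interior of a finite union of chambers. This interior is diffeomorphic to that of an iterated boundary sum of the chambers, compatibly with their homology.
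\item[(R2)] The manifold $\widetilde X_{\mathcal F}$ is simply-connected, so it is the universal cover of $X_{\mathcal F}$.
\item[(R3)] The group $H_3(\widetilde X_{\mathcal F})$ is the direct sum of the groups $H_3(e)\cong\Z$ over all chambers $e$. It is a free $\Z[\Gamma]$-module of rank $m$.
\end{enumerate}
The next lemma isolates a single chamber, in the manner of \cite[Section 4]{DHHRS}.

\begin{lem}\label{lem:cap}
Let $P$ be an iterated boundary sum of copies of $\pm V$ and $\pm V^0$, and let $e$ be a summand which is a copy of $V$. Then $P$ embeds in the interior of $V\sharp\Sigma$, for some homology 4-sphere $\Sigma$, so that the induced map on $H_3$ is the projection onto $H_3(e)=H_3(V)$.
\end{lem}

\begin{proof}
The closed manifolds $E_1\cup V\cup-W_1$ and $E_1\cup V^0\cup-W_1$ are homeomorphic to the double of $W_1$. So every summand of $P$ embeds in a homology sphere.

Suppose that $P_1\subset\operatorname{int}Z_1$ and $P_2\subset\operatorname{int}Z_2$ are compact submanifolds of codimension zero. Then any boundary sum $P_1\natural P_2$ embeds in $Z_1\sharp Z_2$. Indeed, we form the connected sum at points just outside the two summing disks, and run the 1-handle through the neck.

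The summands of $P$ are arranged in a tree, so we may assemble $P$ one summand at a time, starting from $e$. Embed $e$ in the interior of $V$ by shrinking it along a collar, and apply the previous paragraph at each step. This embeds $P$ in $V\sharp\Sigma$. Collapsing the punctured homology spheres gives a map $V\sharp\Sigma\to V$. It is an isomorphism on $H_3$ and sends each summand other than $e$ to a point.
\end{proof}

\section{An involutive obstruction to splitting}\label{sec:obstruction}

Kang shows that $c^I_{Z\sharp(S^2\times S^2)}=\kappa(Z)$ \cite[Lemma 4.1]{Kang}. We will meet homology balls that are not simply-connected, so we first extend this to surgery on an arbitrary circle.

\begin{lem}\label{lem:loop}
Let $Z$ be a homology ball, and let $Z_\gamma$ be obtained by surgery on a framed circle $\gamma\subset Z$. Suppose that $Z_\gamma$ is spin. Then $c^I_{Z_\gamma}=\kappa(Z)$, for any choice of ball and framed path away from the surgery.
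\end{lem}

\begin{proof}
Choose a handle decomposition of $Z$ with one 0-handle, containing the ball. Let $H\cong\natural^r(S^1\times B^3)$ be the union of the 0- and 1-handles. By general position we may assume that the path crosses $\partial H$ once. Put $R=Z\smallsetminus\operatorname{int}H$. Since $Z$ is obtained from $R$ by attaching 3- and 4-handles, $H_1(R)=0$.

The group $\pi_1(Z)$ is perfect and is a quotient of $\pi_1(H)$. So $\gamma$ is homotopic to a circle in $H$ which is null-homologous in $H$. In dimension four the homotopy can be replaced by an isotopy that avoids the ball and the path. We may thus assume that $\gamma$ is such a circle, and then $Z_\gamma=H_\gamma\cup R$. The inclusions of $\partial H$ into $H$ and into $H_\gamma$ are isomorphisms on $H_1$, so (F1) and (I1) apply to gluings along $\partial H$.

The belt sphere of the surgery has square zero. It has a dual class in $H_\gamma$, because $\gamma$ is null-homologous in $H$. Hence $b_2^+(H_\gamma)=1$ and $\sigma(H_\gamma)=0$. By (F2) and (F3), we get $p(c^I_{H_\gamma})=c_{H_\gamma}=0$, so $c^I_{H_\gamma}$ lies in the image of $q$. Its degree is $r/2-1$, since $\chi(H_\gamma)=\chi(H)+2$. By (F3),
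\[
c^I_{H_\gamma}=\varepsilon\,q(c_H)\qquad\text{for some }\varepsilon\in\F.
\]

To find $\varepsilon$, let $R_0$ be the cobordism from $\partial H$ to $S^3$ made of $r$ two-handles that cancel the 1-handles. Then $H\cup R_0=B^4$. The manifold $H_\gamma$ is spin, and $H^1(H_\gamma;\Z/2)\to H^1(\partial H;\Z/2)$ is an isomorphism. So every spin structure on $\partial H$ extends over $H_\gamma$, and $H_\gamma\cup R_0$ is spin. It is the result of surgery on a circle in $B^4$, and is therefore a punctured $S^2\times S^2$. By (I1) and (I2),
\[
Q=F^I_{R_0}(c^I_{H_\gamma})=\varepsilon\,q(F_{R_0}(c_H))=\varepsilon\,q(1)=\varepsilon\,Q.
\]
Thus $\varepsilon=1$, and $c^I_{Z_\gamma}=F^I_R(q(c_H))=q(F_R(c_H))=\kappa(Z)$.
\end{proof}

We now recast operations (i) and (ii) in a form that makes sense in any ambient manifold.

\begin{defn}\label{defn:move}
A \emph{move} on a 4-manifold $Z$ replaces a compact connected codimension-zero submanifold $K\subset\operatorname{int}Z$ by a connected manifold $K'$ with the same boundary, where one of the following holds.
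\begin{enumerate}
\item[(a)] There is a homology cobordism $T$ from $K$ to $K'$, a product along the boundary, which is built from one 2-handle and one 3-handle.
\item[(b)] Both $K$ and $K'$ are contractible, and $\partial K$ is Seifert fibered.
\end{enumerate}
\end{defn}

The inverse of a move is a move, and moves remain moves when orientations are reversed. The \emph{trace} of a move from $Z$ to $Z'$ is obtained from $Z\times I$ by replacing $K\times I$ with $T$. In case (b) we take $T$ to be the cone on $K\cup(\partial K\times I)\cup K'$. Both ends include into the trace by homology isomorphisms, and we use this to identify $H_*(Z)$ with $H_*(Z')$. The same applies to a locally finite family of moves with disjoint supports, performed simultaneously.

\begin{lem}\label{lem:invariance}
If $Z'$ is obtained from a homology ball $Z$ by a move, then $Z'$ is a homology ball and $\kappa(Z')=\kappa(Z)$.
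\end{lem}

\begin{proof}
The first claim follows from the identification of homology.

In case (a), the trace is an acyclic 5-manifold, so it is spin. Its middle level $Z''$ is therefore spin, and $Z''$ is obtained by surgery on a circle both from $Z$ and from $Z'$. Choose a ball and a framed path in $Z''$ that avoid the two belt spheres. Applying Lemma \ref{lem:loop} twice gives $\kappa(Z)=c^I_{Z''}=\kappa(Z')$.

In case (b), let $R=Z\smallsetminus\operatorname{int}K$, a homology cobordism from $\partial K$ to $\partial Z$. By (F1) and (I1), we have $\kappa(Z)=F^I_R(\kappa(K))$ and $\kappa(Z')=F^I_R(\kappa(K'))$. These agree by Lemma \ref{lem:seifert}.
\end{proof}

\begin{defn}
For a 4-manifold $Z$, let $\cS(Z)\subset H_3(Z)$ be the subgroup generated by the classes which, after some finite sequence of moves, are represented by a smoothly embedded 3-sphere.
\end{defn}

This subgroup is preserved by diffeomorphisms of either orientation and by finite sequences of moves. Theorem \ref{thm:kang} enters through the following proposition.

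\begin{prop}\label{prop:nosplit}
For every homology 4-sphere $\Sigma$, we have $\cS(V\sharp\Sigma)=0$.
\end{prop}

\begin{proof}
Suppose that finitely many moves turn $V\sharp\Sigma$ into a manifold $V^*$ containing a 3-sphere $S$ with $[S]\neq0$. Since $H_1(V^*)=0$, the sphere $S$ separates $V^*$. Since $[S]\neq0$, it separates $M$ from $Y$. Thus $V^*=V_-\sharp V_+$, where $\partial V_-=-M$ and $\partial V_+=Y$.

For $i=1,2$, the same moves turn $E_i\cup(V\sharp\Sigma)=W_i\sharp\Sigma$ into
\[
E_i\cup V^*=\Sigma_i\,\sharp\,V_+,\qquad\text{where }\Sigma_i=E_i\cup_MV_-.
\]
By Lemma \ref{lem:invariance}, this manifold is a homology ball. So $\Sigma_i$ is a homology sphere and $V_+$ is a homology ball. The same lemma gives
\[
\kappa(W_i)=\kappa(W_i\sharp\Sigma)=\kappa(\Sigma_i\sharp V_+)=\kappa(V_+).
\]
The right-hand side does not depend on $i$. This contradicts Theorem \ref{thm:kang}.
\end{proof}

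Since spheres and moves are compact, $\cS$ is also unchanged by infinitely many moves performed at once.

\begin{lem}\label{lem:infinite}
Let $Z'$ be obtained from $Z$ by a locally finite family of moves with disjoint supports. Then the identification $H_3(Z)\cong H_3(Z')$ carries $\cS(Z)$ onto $\cS(Z')$.
\end{lem}

\begin{proof}
By symmetry it suffices to show that $\cS(Z')\subset\cS(Z)$. Let $\alpha\in H_3(Z')$ be represented by a 3-sphere after finitely many moves. There is a compact codimension-zero submanifold $L\subset Z'$ such that these moves take place in $L$ and the sphere lies in the modified $L$. Then $\alpha$ is the image of a class $\beta\in\cS(L)$.

Only finitely many members of the family have support meeting $L$. Performing just these on $Z$ gives a manifold $Z''$ containing $L$, with $\cS(Z'')=\cS(Z)$. The image of $\beta$ in $H_3(Z'')$ lies in $\cS(Z'')$. The remaining moves lead from $Z''$ to $Z'$ and are disjoint from $L$, so they identify this image with $\alpha$.
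\end{proof}

\section{Proofs of the main results}\label{sec:proof}

We begin by computing $\cS$ for the universal covers of our examples.

\begin{prop}\label{prop:compute}
The group $\cS(\widetilde X_{\mathcal F})$ is the direct sum of the groups $H_3(e)$ over the chambers $e$ which are copies of $\pm V^0$. In particular, it is a free $\Z[\Gamma]$-module of rank $|\mathcal F|$.
\end{prop}

\begin{proof}
Each of these summands is generated by an embedded 3-sphere, so it lies in $\cS(\widetilde X_{\mathcal F})$.

Conversely, let $\alpha$ be represented by a 3-sphere after finitely many moves, and let $e$ be a chamber which is a copy of $\pm V$. We must show that the $e$-component of $\alpha$ in the decomposition (R3) vanishes. By (R1), the moves and the sphere are supported in the interior of an iterated boundary sum $P$ of chambers, which we may take to include $e$. So $\alpha$ is the image of a class $\beta\in\cS(P)$.

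Reversing the orientation of $P$ if necessary, we may assume that $e$ is a copy of $V$. Embed $P$ in $V\sharp\Sigma$ as in Lemma \ref{lem:cap}. The moves can be performed in $V\sharp\Sigma$, so the image of $\beta$ lies in $\cS(V\sharp\Sigma)$. This image is the $e$-component of $\alpha$, and it is zero by Proposition \ref{prop:nosplit}.
\end{proof}

\begin{lem}\label{lem:lift}
Let $Z'$ be obtained from a closed 4-manifold $Z$ by operation (i) or (ii) of Theorem \ref{thm:main}. Then there is an isomorphism $\pi_1(Z)\cong\pi_1(Z')$ and an equivariant isomorphism $\cS(\widetilde Z)\cong\cS(\widetilde Z')$, where tildes denote universal covers.
\end{lem}

\begin{proof}
For operation (i), let $W$ be the h-cobordism, and let $N$ be a regular neighborhood of $A\cup B$ in its middle level. Since $H_*(W,Z)=0$, we have $A\cdot B=\pm1$. In particular, $N$ is connected. The cobordism $W$ is a product outside the submanifold $T$ obtained from $N\times I$ by attaching 3-handles along $B\times0$ and $A\times1$. Viewed from its lower end, $T$ consists of one 2-handle and one 3-handle, which cancel in homology. So $T$ defines a move of type (a).

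The inclusion $A\cup B\subset T$ is an isomorphism on $\pi_1$. By locality, $\pi_1(T)\to\pi_1(W)$ is trivial. Hence the preimage of $T$ in the universal cover of $W$ is a locally finite union of disjoint copies of $T$. The two ends of this cover are $\widetilde Z$ and $\widetilde Z'$, because $W$ is an h-cobordism. Thus $\widetilde Z'$ is obtained from $\widetilde Z$ by an equivariant, locally finite family of moves with disjoint supports.

For operation (ii) the same conclusion is immediate. The two pieces are contractible, so exchanging them preserves $\pi_1$, and they lift to the universal covers.

In both cases the identification of $H_3$ is equivariant, and Lemma \ref{lem:infinite} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose the triangulation in Section \ref{sec:ansatz} so that $m\ge n$. For $1\le i\le n$, let $X_i=X_{\mathcal F_i}$, where $\mathcal F_i$ is a set of $i$ chambers. We saw in Section \ref{sec:ansatz} that any two of these manifolds differ by a cork twist.

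For a closed 4-manifold $Z$, let $\rho(Z)$ be the rank of the coinvariants $\cS(\widetilde Z)\otimes_{\Z[\pi_1(Z)]}\Z$. This is a diffeomorphism invariant. By Lemma \ref{lem:lift}, it is unchanged by operations (i) and (ii). By (R2) and Proposition \ref{prop:compute}, we have $\rho(X_i)=i$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Twists along corks with Seifert fibered boundary are instances of (ii). We show that the other two kinds of twist are instances of (i).

Both replace a contractible manifold $C$ by a contractible manifold $C'$ such that $C\sharp(S^2\times S^2)$ and $C'\sharp(S^2\times S^2)$ are diffeomorphic rel boundary. For corks that become trivial after one stabilization, this is the definition. For a Mazur twist, consider the 2-handlebody in which both $L_1$ and $L_2$ are $0$-framed. It is obtained by surgery on a circle from each of the simply-connected manifolds $C$ and $C'$. Its intersection form is even, so it is the connected sum of either one with $S^2\times S^2$.

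Let $N$ denote the common stabilization, so that $H_2(N)$ is a hyperbolic plane. Let $B\subset N$ be one of the two standard spheres in the summand added to $C$. The two standard spheres in the summand added to $C'$ form a hyperbolic basis of $H_2(N)$. So one of them, say $A$, satisfies $A\cdot B=\pm1$. Surgery on $B$ gives $C$, and surgery on $A$ gives $C'$.

Attaching 3-handles to $N\times I$ along $B\times0$ and $A\times1$ therefore gives a contractible cobordism from $C$ to $C'$, with one 2-handle and one 3-handle. Extending it by a product over the rest of the closed manifold gives an elementary h-cobordism. It is local, since $A\cup B$ lies in the simply-connected manifold $N$. The corollary now follows from Theorem \ref{thm:main} with $n=2$.
\end{proof}

\begin{rem}\label{rem:limit}
By \cite{Gom}, the cork relating $X_i$ to $X_j$ becomes trivial after some number $k$ of stabilizations. Take a subgroup of $\Gamma$ of finite index $d\geq k$; such subgroups exist because $\Gamma$ is infinite and residually finite. The corresponding covers of $X_i\sharp(S^2\times S^2)$ and $X_j\sharp(S^2\times S^2)$ each contain $d$ summands $S^2\times S^2$. These summands can be used to undo the $d$ lifted cork twists one after another, so the two covers are diffeomorphic. An answer to Question \ref{qn:local} for these examples would therefore need an invariant which is lost in finite covers.
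\end{rem}

\end{document}
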